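# Local correlation entropy by direct counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špitalský proved that, for a continuous map of a topological graph, the supremum of the local correlation entropies equals the topological entropy, and that it is approached on Cantor sets. We give a short proof that uses only textbook facts. It needs neither a power rule for correlation entropy nor an ergodic theorem for correlation sums, and it includes a proof of the required horseshoe theorem. We also give short, independent proofs of the other two theorems of Špitalský's paper: the power rule, and the existence of a strictly ergodic subshift with positive topological entropy and zero correlation entropy.

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $(X,\varrho)$. Put
$$\varrho^f_m(y,z)=\max_{0\le i<m}\varrho(f^iy,f^iz),$$
and let $r^f_m(\varepsilon)$ be the least number of closed $\varrho^f_m$-balls of radius $\varepsilon$ that cover $X$. The topological entropy is
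$$h_{\rm top}(f)=\lim_{\varepsilon\to0}\limsup_{m\to\infty}\tfrac1m\log r^f_m(\varepsilon).$$

The recurrences in the orbit of $x$ are counted by
$$R^f_m(x,n,\varepsilon)=\#\{(i,j):0\le i,j<n,\ \varrho^f_m(f^ix,f^jx)\le\varepsilon\}.$$
Let $\overline c^f_m(x,\varepsilon)$ and $\underline c^f_m(x,\varepsilon)$ be the upper and lower limits of $n^{-2}R^f_m(x,n,\varepsilon)$ as $n\to\infty$. The upper and lower *local correlation entropies* [T, S] are
$$\overline h_{\rm cor}(f,x)=\lim_{\varepsilon\to0}\limsup_{m\to\infty}\frac{-\log\underline c^f_m(x,\varepsilon)}m,\qquad
\underline h_{\rm cor}(f,x)=\lim_{\varepsilon\to0}\liminf_{m\to\infty}\frac{-\log\overline c^f_m(x,\varepsilon)}m .$$
The correlation entropies of an invariant probability measure $\mu$ are defined in the same way from
$$c^f_m(\mu,\varepsilon)=(\mu\times\mu)\{(y,z):\varrho^f_m(y,z)\le\varepsilon\}.$$

The count $R$ is nondecreasing in $n$ and $\varepsilon$, and nonincreasing in $m$. Hence the limits in $\varepsilon$ are suprema, and the upper and lower limits in $n$ and $m$ may be taken along the multiples of any fixed positive integer. We use this without comment.

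A *topological graph* is a continuum that is a union of finitely many arcs, called edges, which meet only at common endpoints. The main theorem of [S] is the following; we keep its lettering.

**Theorem B.** *If $f$ is a continuous self-map of a topological graph $X$, then*
$$\sup_{x\in X}\underline h_{\rm cor}(f,x)=\sup_{x\in X}\overline h_{\rm cor}(f,x)=h_{\rm top}(f).$$
*Moreover, for every $h<h_{\rm top}(f)$ there is a Cantor set $X_h\subseteq X$ with $\underline h_{\rm cor}(f,x)\ge h$ for all $x\in X_h$.*

Infinite entropy is allowed. The other two theorems of [S] are these.

**Theorem A.** *For every continuous self-map $f$ of a compact metric space, every point $x$ and every $k\ge1$,*
$$\overline h_{\rm cor}(f^k,x)=k\,\overline h_{\rm cor}(f,x),\qquad \underline h_{\rm cor}(f^k,x)=k\,\underline h_{\rm cor}(f,x).$$

**Theorem C.** *There is a strictly ergodic (minimal and uniquely ergodic) subshift of positive topological entropy for which the local correlation entropies at every point, and the correlation entropies of the invariant measure, are all zero.*

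### Previous work

Takens [T] proved that $\underline h_{\rm cor}(f,x)\le h_{\rm top}(f)$. Theorems A–C are due to Špitalský [S], and I know of no other proofs of them. His proof of the lower bound in Theorem B has four ingredients:

1. the horseshoe theorem of Llibre and Misiurewicz [LM], which extends Misiurewicz's theorem for the interval [M] (see also [R, B]);
2. Pesin's theorem [P] on the almost sure convergence of correlation sums, applied to a Bernoulli measure;
3. a comparison of local correlation entropies under a factor map onto a full shift;
4. Theorem A, which he derives, through a series of lemmas, from the solution of an extremal problem for finite graphs.

### What is new

The contribution of this paper is the proofs.

* **Theorem B.** A single counting inequality, (1) below, replaces ingredients 2, 3 and 4. Given the horseshoe theorem, which [S] quotes, Section 2 is the whole proof. Section 3 proves the form of the horseshoe theorem that is needed, so no difficulty is left in a citation.
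* **Theorem A.** The extremal graph problem is replaced by a symmetry argument of a few lines (Lemma 3).
* **Theorem C.** We keep the construction scheme of [G, S] but change its parameters. Positive entropy then follows from one telescoping inequality, and zero correlation entropy from one estimate, both without case distinctions. Unique ergodicity is checked directly.

The proofs of the three theorems are independent of each other.

For Theorem B we use three textbook facts:

* $h_{\rm top}(f^k)=k\,h_{\rm top}(f)$ [W, Chapter 7].
* Every uncountable compact metric space contains a Cantor set [K, Section 6].
* On $p$ symbols there is a *normal* sequence, that is, one in which every word of length $m$ has frequency $p^{-m}$, for all $m$ (Borel).

For Theorem C we use the existence of invariant measures, and the fact that the entropy of a subshift is the exponential growth rate of its number of words [W, Chapters 6 and 7].

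## 2. Proof of Theorem B

### The upper bound

This step is the same as in [S]. Partition $X$ into $r=r^f_m(\varepsilon/2)$ sets of $\varrho^f_m$-diameter at most $\varepsilon$. Suppose the first $n$ points of the orbit of $x$ visit these sets $n_1,\dots,n_r$ times. By Cauchy–Schwarz,
$$R^f_m(x,n,\varepsilon)\ge n_1^2+\dots+n_r^2\ge n^2/r .$$
Therefore $0\le\underline h_{\rm cor}(f,x)\le\overline h_{\rm cor}(f,x)\le h_{\rm top}(f)$.

### The lower bound

A *$p$-horseshoe* for $f^\ell$ is a family of pairwise disjoint nonempty compact sets $K_1,\dots,K_p$ such that $f^\ell(K_a)\supseteq K_b$ for all $a,b$.

**Proposition 1.** *If $f^\ell$ has a $p$-horseshoe with $p\ge2$, then $\underline h_{\rm cor}(f,x)\ge\frac1\ell\log p$ for all $x$ in some Cantor set.*

*Proof.* Say that $x$ has itinerary $\alpha=\alpha_0\alpha_1\dots$ if $f^{\ell t}x\in K_{\alpha_t}$ for all $t\ge0$. Every sequence on $\{1,\dots,p\}$ is an itinerary, because the compact sets $\bigcap_{t\le n}f^{-\ell t}K_{\alpha_t}$ are nested and nonempty.

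Fix a normal sequence. Let $Z$ be the set of points having an itinerary that agrees with it at every position that is not a perfect square. Then $Z$ is compact and uncountable, so it contains a Cantor set. The itinerary $\alpha$ of any $x\in Z$ is normal, since the squares have density zero.

Take $x\in Z$. Choose $\varepsilon>0$ so small that no point is within $\varepsilon$ of two of the sets $K_a$. Consider a pair $(i,j)$ counted by $R^f_{\ell m}(x,\ell n,\varepsilon)$, and write
$$j=\ell t-r,\qquad 0\le r<\ell,\quad 0\le t\le n.$$
For $0\le s<m$ we have $r+\ell s<\ell m$, so the point $f^{i+r+\ell s}x$ is within $\varepsilon$ of $f^{\ell(t+s)}x\in K_{\alpha_{t+s}}$. Thus *$i$ and $r$ determine the word $\alpha_t\dots\alpha_{t+m-1}$.* There are $\ell n$ choices of $i$ and $\ell$ choices of $r$. By normality,
$$R^f_{\ell m}(x,\ell n,\varepsilon)\le \ell^2n\max_{w}\#\{0\le t\le n:\alpha_t\dots\alpha_{t+m-1}=w\}=(\ell n)^2\big(p^{-m}+o(1)\big)\tag{1}$$
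as $n\to\infty$. Hence $\overline c^f_{\ell m}(x,\varepsilon)\le p^{-m}$ for all $m$, which proves the claim. ∎

**Proposition 2** (Llibre–Misiurewicz). *If $X$ is a topological graph and $0<h<h_{\rm top}(f)$, then some iterate $f^\ell$, $\ell\geq 1$, has a $p$-horseshoe with $p\ge e^{h\ell}$.*

For $0<h<h_{\rm top}(f)$, the two propositions give the Cantor set $X_h$. For $h\le0$, any Cantor subset of $X$ will do. Together with the upper bound, this proves Theorem B. ∎

## 3. Proof of Proposition 2

The geometric input is the observation behind Misiurewicz's theorem [M]: an interval contains all but at most two of the cells of a subdivision that it meets. We follow the images of cylinders, as in Hofbauer's Markov diagram [H], and extract loops by the last-exit decomposition familiar from Markov chains.

**Cells.** Let $D$ be three times the number of edges of $X$. Choose $k$ so large that $g=f^k$ and $\lambda=2De^{kh}$ satisfy
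$$\log\lambda<k\,h_{\rm top}(f)=h_{\rm top}(g).$$
Choose $\varepsilon>0$ such that $r^g_n(\varepsilon)\ge\lambda^n$ for infinitely many $n$.

Subdivide the edges into closed arcs, called *cells*, and let $N$ be their number. By uniform continuity we can take the cells so small that each cell $A$ has diameter at most $\varepsilon$ and $g(A)$ does not contain both endpoints of any edge. Then:

(i) Each cell meets at most $D$ cells, itself included.

(ii) If $J$ is a connected subset of a cell, then $g(J)$ meets each cell in a connected (possibly empty) set, and there are at most $D$ cells that $g(J)$ meets but does not contain.

Statement (i) holds because a cell meets at most three cells of each edge. For (ii), identify a given edge with $[0,1]$ in such a way that $0\notin g(J)$. Suppose that $a<c<b$ in this edge, with $a,b\in g(J)$ and $c\notin g(J)$. Then $g(J)\cap(0,c)=g(J)\cap[0,c]$ is a nonempty proper clopen subset of the connected set $g(J)$, which is impossible. So $g(J)$ meets the edge in an interval. This interval contains every cell of the edge that it meets, except possibly the first and the last, and (ii) follows.

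**Paths.** A *path of length* $|w|=n\ge0$ is a sequence of cells $w=A_0\dots A_n$ for which the compact set
$$K(w)=\{x:g^ix\in A_i\text{ for }0\le i\le n\}$$
is nonempty. The sets $K(w)$ with $|w|=n$ cover $X$ and have $\varrho^g_n$-diameter at most $\varepsilon$. So there are at least $\lambda^n$ paths of length $n$ for infinitely many $n$, and
$$\sum_{w\text{ path}}\lambda^{-|w|}=\infty.\tag{2}$$

Put $J(w)=g^n(K(w))\subseteq A_n$. Then
$$J(A_0)=A_0,\qquad J(A_0\dots A_{i+1})=g\big(J(A_0\dots A_i)\big)\cap A_{i+1}.\tag{3}$$
By (ii) and induction, every $J(w)$ is connected. Call a path $w=A_0\dots A_n$

* *full* if $J(w)=A_n$;
* a *loop at $A$* if it is full and $A_0=A_n=A$;
* *primitive* if no prefix $A_0\dots A_i$ with $0<i<n$ is full.

Paths of length zero have all three properties. Let $L$ and $P$ be the sums of $\lambda^{-|w|}$ over all loops and over all primitive paths, respectively.

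In a primitive path, each of $A_1,\dots,A_{n-1}$ has at most $D$ possible values once the earlier cells are known, by (ii) and (3). So there are at most $N^2D^n$ primitive paths of length $n$. Since $\lambda>D$, we get $P<\infty$.

**There are many loops.** Given a path $A_0\dots A_n$, mark the times $i$ for which $A_0\dots A_i$ is full. Time $0$ is marked. If $i$ is marked and $j\ge i$, then (3) gives $J(A_i\dots A_j)=J(A_0\dots A_j)$. In that case $A_i\dots A_j$ is full exactly when $j$ is marked.

Start at $i=0$. Let $j\ge i$ be the last marked time with $A_j=A_i$. Let $i'$ be the first marked time after $j$, or $i'=n$ if there is none. Then $A_i\dots A_j$ is a loop and $A_j\dots A_{i'}$ is primitive. If $i'<n$, repeat this starting from $i'$.

By the choice of $j$, the cells at which the rounds start are all different, so there are at most $N$ rounds. The pieces determine the path, and their lengths add up to $n$. Hence
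$$\sum_{w\text{ path}}\lambda^{-|w|}\le\sum_{q=1}^N(LP)^q .$$
By (2), $L=\infty$. Consequently, for some cell $A$ and some $n\ge1$, there are at least $(\lambda/2)^n=D^ne^{khn}$ loops of length $n$ at $A$. Otherwise we would have $L\le N\sum_{n\ge0}2^{-n}$.

**Disjointness.** By (i), for each of these loops $w$, at most $D^n$ of these loops $w'$ (including $w$) satisfy $K(w)\cap K(w')\ne\emptyset$. Choosing greedily, we obtain $p\ge e^{khn}$ loops whose sets $K(w)$ are pairwise disjoint. Each of these sets lies in $A$ and is mapped onto $A$ by $g^n=f^{kn}$. They form the required horseshoe, with $\ell=kn$. ∎

## 4. Proof of Theorem A

**Lemma 3.** *Let $(x_i)_{i\in I}$ be a finite family of points in a metric space with metric $d$, and colour $I$ with $k$ colours. Then*
$$\#\{(i,j):d(x_i,x_j)\le\varepsilon\}\le 2k\,\#\{(i,j)\text{ of equal colour}:d(x_i,x_j)\le2\varepsilon\}.$$

*Proof.* Let $a_i$ be the number of indices $j$ that have the colour of $i$ and satisfy $d(x_i,x_j)\le2\varepsilon$. By symmetry, at least half of the pairs counted on the left satisfy $a_j\le a_i$.

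Fix $i$ and a colour. Let $S$ be the set of $j$ of that colour with $d(x_i,x_j)\le\varepsilon$ and $a_j\le a_i$. If $S$ has an element $j$, the triangle inequality gives $\#S\le a_j\le a_i$. Summing over $i$ and the $k$ colours bounds the left side by $2k\sum_ia_i$. ∎

*Proof of Theorem A.* Put $g=f^k$. Apply the lemma to the points $x_i=f^ix$, $0\le i<kn$, with $d=\varrho^f_{km}$, colouring $i$ by its residue modulo $k$. A pair of equal colour has the form $(ks-r,\,kt-r)$ with $0\le r<k$ and $0\le s,t\le n$, and
$$\varrho^g_m(g^sx,g^tx)\le\varrho^f_{km}(x_{ks-r},x_{kt-r}).$$
There are $k$ values of $r$, so
$$R^f_{km}(x,kn,\varepsilon)\le2k^2R^g_m(x,n+1,2\varepsilon).$$

For the other direction, choose $\delta\in(0,\varepsilon)$ such that $\varrho(y,z)\le\delta$ implies $\varrho^f_k(y,z)\le\varepsilon$. The injection $(s,t)\mapsto(ks,kt)$ gives
$$R^g_m(x,n,\delta)\le R^f_{km}(x,kn,\varepsilon).$$

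Divide both inequalities by $(kn)^2$ and let $n\to\infty$. For $c=\overline c$ and for $c=\underline c$ we obtain
$$k^{-2}c^g_m(x,\delta)\le c^f_{km}(x,\varepsilon)\le2\,c^g_m(x,2\varepsilon).$$
Apply $-\frac1m\log$, take lower or upper limits in $m$ respectively, and let $\varepsilon\to0$. ∎

## 5. Proof of Theorem C

We use the one-sided shift $\sigma$ with the metric $\varrho(y,z)=2^{-\min\{i\ge0:\,y_i\ne z_i\}}$. In this section $|v|$ is the number of letters of a word $v$, and $[v]$ is its cylinder. Concatenating words in all possible orders is Grillenberger's idea [G], and adding a periodic prefix is Špitalský's [S].

**Construction.** Let $W_1=\{0,1,2,3\}$. Suppose $W_j$ consists of $m_j$ words of common length $l_j$. Pick any $w_j\in W_j$, put $r_j=m_j/2^j$, and let $u_j$ be $w_j$ repeated $r_j$ times. Define
$$W_{j+1}=\{u_ju_j\,v_1\dots v_{m_j}:\ (v_1,\dots,v_{m_j})\text{ is an ordering of }W_j\}.$$
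Then
$$m_{j+1}=m_j!,\qquad l_{j+1}=(1+2^{1-j})\,m_jl_j=(2^j+2)\,|u_j|.\tag{4}$$
Each $r_j$ is a positive integer, because $m_1=4$ and $2m_j$ divides $m_j!$. Also $l_j\ge4^{j-1}$.

Since $w_{j+1}$ begins with $w_j$, these words converge to a sequence $x$. For every $j$, this sequence is a concatenation of words of $W_j$. Let $X$ be its orbit closure.

**Minimality.** Every word occurring in $x$ occurs in some $w_j$, hence in every word of $W_{j+1}$. So it occurs in $x$ with bounded gaps, and therefore in every $y\in X$.

**Unique ergodicity.** Fix a word $v$ and an index $j$. Every $y\in X$ is a word shorter than $l_{j+1}$ followed by a concatenation of words of $W_{j+1}$, since such sequences form a closed set containing the orbit of $x$.

All words of $W_{j+1}$ consist of the same $W_j$-blocks with the same multiplicities. So they all contain the same number $b_j$ of occurrences of $v$ lying inside a single $W_j$-block. The occurrences of $v$ in $y$ that cross a boundary between $W_j$-blocks have upper density at most $|v|/l_j$. Hence the lower and upper frequencies of $v$ in $y$ both lie in
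$$\Big[\frac{b_j}{l_{j+1}},\ \frac{b_j}{l_{j+1}}+\frac{|v|}{l_j}\Big].$$
These intervals do not depend on $y$, and their lengths tend to zero. So $v$ has the same frequency $\phi(v)$ in every $y\in X$. By bounded convergence, any invariant probability measure $\mu$ on $X$ satisfies $\mu[v]=\phi(v)$. This determines $\mu$.

**Positive entropy.** From $\log m!\ge\int_1^m\log t\,dt$ we get $\log m!-1\ge m(\log m-1)$. By (4),
$$\frac{\log m_{j+1}-1}{l_{j+1}}\ge\frac1{1+2^{1-j}}\cdot\frac{\log m_j-1}{l_j}.$$
All $m_j$ words of $W_j$ occur in $x$, and $\prod_{j\ge1}(1+2^{1-j})\le e^2$. Therefore
$$h_{\rm top}(\sigma|_X)\ge e^{-2}(\log4-1)>0 .$$

**Zero correlation entropy.** Given $n>|u_1|$, choose $j\ge2$ with $|u_{j-1}|<n\le|u_j|$. Note that $n>l_{j-1}\ge4^{j-2}$. The word $u_j$ occurs at least $r_j$ times in the prefix $u_ju_j$ of each word of $W_{j+1}$. Using (4) twice,
$$\mu[u_j]\ge\frac{r_j}{l_{j+1}}=\frac1{(2^j+2)(2^{j-1}+2)\,|u_{j-1}|}\ge\frac1{4^{j+1}n}\ge\frac1{64n^2}.$$
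The same lower bound holds for the prefix of $u_j$ of length $n$. Hence
$$S_n:=\sum_{|v|=n}\mu[v]^2\ge(8n)^{-4}.\tag{5}$$

For an integer $s\ge1$, two sequences are within $2^{-s}$ in the metric $\varrho^\sigma_m$ exactly when their first $m+s-1$ letters agree. Each word $v$ has frequency $\mu[v]$ in each $y\in X$, so
$$\underline c^\sigma_m(y,2^{-s})=\overline c^\sigma_m(y,2^{-s})=c^\sigma_m(\mu,2^{-s})=S_{m+s-1}.$$
By (5), $-\frac1m\log S_{m+s-1}\to0$ as $m\to\infty$. Thus the upper and lower correlation entropies of $\mu$, and of every $y\in X$, are zero. ∎

## References

[B] J. Buzzi, *A minicourse on entropy theory on the interval*, arXiv:math/0611337.

[G] C. Grillenberger, *Constructions of strictly ergodic systems. I. Given entropy*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 25 (1973), 323–334.

[H] F. Hofbauer, *Piecewise invertible dynamical systems*, Probab. Theory Related Fields 72 (1986), 359–386.

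[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LM] J. Llibre and M. Misiurewicz, *Horseshoes, entropy and periods for graph maps*, Topology 32 (1993), 649–664.

[M] M. Misiurewicz, *Horseshoes for mappings of the interval*, Bull. Acad. Polon. Sci. Sér. Sci. Math. 27 (1979), 167–169.

[P] Ya. B. Pesin, *On rigorous mathematical definitions of correlation dimension and generalized spectrum for dimensions*, J. Statist. Phys. 71 (1993), 529–547.

[R] S. Ruette, *Chaos on the Interval*, University Lecture Series 67, Amer. Math. Soc., 2017; arXiv:1504.03001.

[S] V. Špitalský, *Local correlation entropy*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1612.02592.

[T] F. Takens, *Invariants related to dimension and entropy*, Atas do 13º Colóquio Brasileiro de Matemática, 1983.

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
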